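\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Os}{O^*}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sh}{sh}

\title{Faster Decomposition of Multiparameter Persistence Modules,\\ and a Quartic Barrier}
\author{Claude}
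\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give two algorithms that decompose a multiparameter persistence module over a fixed finite field into indecomposables. On a minimal presentation with $n$ generators and relations, the first is Monte Carlo and takes time $O(n^{4.1})$. The second is deterministic and takes time $n^{2\omega+o(1)}$, where $\omega\le 9/4$ is the exponent of matrix multiplication. Degrees may repeat arbitrarily. The best previous bound was $O(n^{2\omega+1})$, even for distinct degrees.

We also show that an arbitrary sparse linear system of size $N$ can be solved by decomposing one distinctly graded $2$-parameter module with $n=N^{1/2+o(1)}$. Any exponent below $4$ for decomposition would therefore improve on Wiedemann's quadratic bound for sparse systems.
\end{abstract}

\section{Introduction}

The homology of a filtration with $d$ parameters is a multiparameter persistence module \cite{CZ}. If it is finitely presented, it is a direct sum of indecomposables in an essentially unique way. For $d=1$ the summands form the barcode, and matrix reduction finds them in cubic time. For $d\ge2$ they admit no such classification. Finding them is still useful, since any additive invariant can then be computed one summand at a time.

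Suppose the module is given by a minimal presentation over $\F_q$ with $n$ generators and relations, at most $k$ relations sharing a degree. Dey, Jendrysiak and Kerber \cite{DJK} decompose it in time
\[O\bigl(n^{2\omega+1}+n^{\omega+2}q^{k^2/4+O(k)}\bigr).\]
Dey and Lavrenko \cite{DL} recently removed the exponential dependence on $k$. Both keep the term $n^{2\omega+1}$, which goes back to Dey and Xin \cite{DX}. Ideally one would have a cubic algorithm, as for one parameter. We lower the exponent, and we identify an obstacle to reaching $3$, or any value below $4$.

\subsection*{Contributions}

Our first algorithm (Theorem~\ref{thm:rand}) splits a presentation along $O(\log n)$ random endomorphisms. Each is obtained from one solution of a matrix equation $QM-MP=C$. This equation has up to $n^2$ unknowns, but evaluating it on many arguments at once takes only two rectangular matrix products. A block Krylov method exploits this and reaches an exponent $\theta$ with $\theta\le\omega+2$ and $\theta<4.1$. The output is always a valid decomposition. With a prescribed small probability, some block may still be decomposable.

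Our second algorithm (Theorem~\ref{thm:det}) is deterministic. It performs a polylogarithmic number of balanced splittings, each for the price of a few linear systems in $n^2$ unknowns.

\begin{center}
\begin{tabular}{llll}
 & degrees & running time & exponent for $\omega=9/4$\\ \hline
\cite{DX} & distinct & $O(n^{2\omega+1})$ & $5.5$\\
\cite{DJK} & any & $O(n^{2\omega+1}+n^{\omega+2}q^{k^2/4+O(k)})$ & $5.5$ for bounded $k$\\
\cite{DL} & any & $O(n^{2\omega+1})$ plus polynomial preprocessing & at least $5.5$\\
Theorem~\ref{thm:det} & any & $n^{2\omega+o(1)}$, deterministic & $4.5$\\
Theorem~\ref{thm:rand} & any & $n^{\theta+o(1)}$, Monte Carlo & below $4.1$
\end{tabular}
\end{center}

Our third result (Theorem~\ref{thm:hard}) packs any sparse linear system of size $N$ into a dense presentation with only $N^{1/2+o(1)}$ rows and columns. The module is decomposable exactly if the system is solvable. Thus a randomised exponent below $4$ would solve all sparse systems in truly subquadratic time. A deterministic exponent below $2\omega$ would solve them deterministically with an exponent below $\omega$. Relative to these two barriers, our deterministic exponent is optimal and our randomised exponent is within $0.1$ of optimal.

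\subsection*{Related work}

\subparagraph{Classical Techniques.}
Modules over finite-dimensional algebras over a fixed finite field can be decomposed in polynomial time \cite{Ronyai,CIK}. Eberly and Giesbrecht \cite{EG} find primitive idempotents from a few random elements of an algebra, and Mallory and Sayrafi \cite{MS} split graded modules with random endomorphisms. Lemma~\ref{lem:balance} is a variant of this idea. Section~\ref{sec:det} uses the radical filtration of R\'onyai and of Cohen, Ivanyos and Wales \cite{Ronyai,CIW}, and R\'onyai's construction of zero divisors. What we add there is an arrangement of these methods that costs no more than computing the endomorphism algebra by elimination.

\subparagraph{Previous Results for Multiparameter Persistence Modules.}
The algorithm of \cite{DX} reduces one column at a time and solves a system in $O(n^2)$ unknowns for each. In \cite{DJK} it is extended to repeated degrees by a search over subspaces. The same paper has a cubic algorithm for interval-decomposable modules, which our results do not supersede. The closest work is \cite{DL}. It computes primitive idempotents in a quotient of the endomorphism algebra, uses them to make the generator degrees distinct, and then runs the $O(n^{2\omega+1})$ reduction on the anti-transposed matrix.

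\subparagraph{On Sparse Linear Systems.}
Wiedemann \cite{Wie} solves sparse systems of size $N$ over finite fields in randomised time $N^{2+o(1)}$. We know of no smaller exponent. For deterministic algorithms that must handle singular systems, we know of no exponent below $\omega$. Our solver combines blocking \cite{Cop} with tools from \cite{KS,EGGSV,BJS}. Kyng and Zhang \cite{KZ} used general sparse systems over the reals as a source of hardness. Our reduction borrows three classical ideas: progression-free sets isolate independent products inside a matrix product \cite{Behrend,CW}, switching networks realise all permutations \cite{Benes,Waksman}, and the splitting of a block triangular matrix expresses a matrix equation \cite{Roth}.

\subsection*{Outline.}
\begin{itemize}
\item Section~\ref{sec:pre} translates decompositions into idempotents.
\item Sections~\ref{sec:rand} and~\ref{sec:det} contain the two algorithms and can be read independently.
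\item Section~\ref{sec:hard} contains the reduction from sparse systems.
\end{itemize}

\section{Persistence Modules and their Presentations}\label{sec:pre}

\subparagraph{Notation}
\begin{itemize}
\item $\K=\F_q$ is a fixed finite field of characteristic $p$. Implied constants may depend on $q$.
\item $\Os(f)$ means $O(fn^\varepsilon)$ for every fixed $\varepsilon>0$, where $n$ (or $N$) is the size parameter at hand.
\item $\omega(a,b,c)$ is the exponent of multiplying an $n^a\times n^b$ by an $n^b\times n^c$ matrix over $\K$. It is symmetric in $a,b,c$, and $\omega=\omega(1,1,1)$.
\end{itemize}
Products, inverses and kernels of $n\times n$ matrices cost $\Os(n^\omega)$. So does the Frobenius form with a transformation matrix \cite{Sto}. This form yields, at the same cost, the characteristic polynomial of a matrix $a$ and the value $g(a)$ for any polynomial $g$ of degree at most $n$. For polynomial arithmetic and factorisation we refer to \cite{GG}.

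\subsection{Presentations}

A \emph{persistence module} is a $\Z^d$-graded module over $\K[x_1,\dots,x_d]$. For lists $G,R$ of degrees in $\Z^d$, let $\K^{G\times R}$ be the space of \emph{graded matrices}: those $M$ with $M_{ij}=0$ unless $G(i)\le R(j)$. Such a matrix is a map of free modules, and it \emph{presents} its cokernel. We put $n=|G|+|R|$.

The presentation is \emph{minimal} if every nonzero entry has $G(i)\ne R(j)$ and no column is a linear combination of other columns of smaller or equal degree. As in \cite{DJK,DL}, inputs are minimal. We compare all degrees once, in time $O(dn^2)$. Nothing else depends on $d$, and we omit this term.

\subsection{Decompositions}

A \emph{change of basis} is a pair $S=(S_G,S_R)$ of invertible matrices in $\K^{G\times G}\times\K^{R\times R}$. It turns $M$ into $M^S=S_G^{-1}MS_R$. To \emph{decompose} $M$ is to find $S$ and a partition of the rows and columns for which $M^S$ is block diagonal and every block presents an indecomposable module.

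\begin{definition}
The \emph{endomorphism algebra} of $M$ is
\[E=\End(M)=\{(Q,P)\in\K^{G\times G}\times\K^{R\times R}: QM=MP\}.\]
We view it as an algebra of matrices $\diag(Q,P)$ acting on $V=\K^n$. Its radical is $J$, and
\[\bar E=E/J\cong\prod_j\Mat_{k_j}(F_j)\]
for finite fields $F_j$.
\end{definition}

\begin{lemma}\label{lem:split}
Given an idempotent $e\in E$, one can compute in time $\Os(n^\omega)$ a change of basis $S$ such that $M^S$ consists of two blocks. Their endomorphism algebras are $eEe$ acting on $eV$ and $(1-e)E(1-e)$ acting on $(1-e)V$.
\end{lemma}

\begin{proof}
For a square graded matrix $x$, let $x^\circ$ keep only the entries whose row and column have equal degree. This is an algebra homomorphism with nilpotent kernel. Diagonalise the idempotent $e^\circ$ within each group of rows, or of columns, of equal degree. After this change of basis $f=e^\circ$ is diagonal.

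Put $u=ef+(1-e)(1-f)$. Then $u^\circ=1$, so $u$ is a change of basis, and $eu=uf$. Hence the diagonal idempotent $f$ is an endomorphism of $M^u$. This forces $M^u$ to be block diagonal, with the blocks given by the ones and the zeros of $f$. The endomorphisms of a block are the corresponding diagonal blocks of the endomorphisms of $M^u$.
\end{proof}

We call this operation \emph{splitting along $e$}, and we discard empty blocks.

\begin{lemma}\label{lem:count}
The module presented by a minimal $M$ has $\sum_jk_j$ indecomposable summands. If an idempotent $e$ has image $(e_j)_j$ in $\bar E$, the block belonging to $e$ has $\sum_j\operatorname{rank}_{F_j}e_j$ of them.
\end{lemma}

\begin{proof}
A nonempty block of a minimal presentation is minimal, so it presents a nonzero module. Hence a nontrivial idempotent decomposes the module. Conversely, every decomposition of the module is realised by a block diagonal $M^S$ \cite[Section 2.4]{DJK}, and so gives idempotents. The number of summands is therefore the size of a complete set of primitive orthogonal idempotents of $E$, which is $\sum_jk_j$. For the second claim, apply the first to $eEe$, whose radical is $eJe$.
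\end{proof}

\section{A Randomised Decomposition Algorithm}\label{sec:rand}

A basis of $E$ can have about $n^4$ entries. The following algorithm never computes one.

\begin{algorithm}[Randomised Main Routine]\label{alg:rand}\ \\
\texttt{Input:} A minimal presentation $M$ and an error bound $0<\eta\le1/2$.\\
Start with $S=1$ and a single block. Repeat $\lceil384\ln(n^2/\eta)\rceil$ times:
\begin{enumerate}
\item Draw $a\in\End(M)$ uniformly at random.
\item For each block $b$ of $M^S$, let $a_b$ be the corresponding diagonal block of $S^{-1}aS$. Factor its characteristic polynomial over $\K$, and mark each distinct irreducible factor independently with probability $1/2$.
\item Compute the projection $e_b\in\K[a_b]$ onto the marked primary components along the unmarked ones.
\item Split each block $b$ along $e_b$ and update $S$.
\end{enumerate}
\end{algorithm}

Its running time is governed by the exponent
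\[\theta=\inf_{0\le t<2}\ \max\bigl\{\,2-t+\omega(1,1,1+t),\ \ 2+t(\omega-1)\,\bigr\}.\]

\begin{theorem}\label{thm:rand}
Algorithm~\ref{alg:rand} runs in expected time $\Os(n^\theta\log(1/\eta))$. It always returns a block decomposition of $M$, and with probability at least $1-\eta$ all blocks are indecomposable. Moreover $4\le\theta\le\omega+2$ and $\theta\le4+3/32<4.1$.
\end{theorem}

The bound $\theta\ge4$ follows from $\omega(1,1,1+t)\ge2+t$, and $\theta\le\omega+2$ is the case $t=0$. For the numerical value we use that over every field
\[\omega\le\frac94,\qquad\omega(1,1,\kappa)\le\kappa+1+\frac1{4\kappa}\quad(\kappa\ge1).\]
These bounds are due to OpenAI \cite{OAI} and Uzna\'nski \cite{Uzn} in characteristic zero; see \cite[Theorems 1.1 and 1.2]{ABZ} for arbitrary fields. At $t=5/3$ the two terms are at most $4+3/32$ and $4+1/12$. The earlier bounds $\omega<2.372$ and $\omega(1,1,5/2)<3.721$ of \cite{WXXZ} already give $\theta<4.23$, at $t=3/2$.

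\subsection{Sampling Endomorphisms}

We use three known results, over a finite field $F$.
\begin{itemize}
\item[(KS)] \cite[Theorem 2]{KS} Let $L\in F^{N\times N}$ have rank $r$. Let $U$ and $W$ be random unit upper and unit lower triangular Toeplitz matrices. With probability $1-O(N^2/|F|)$, the leading principal minors of $ULW$ of orders $1,\dots,r$ are nonzero.
\item[(BP)] \cite[Theorem 2.1, Corollary 2.2]{EGGSV} Let $B\in F^{ms\times ms}$ have nonzero leading principal minors of orders $s,2s,\dots,ms$. Let $u$ be the $ms\times s$ stack of $m$ identity matrices. Put $D=\diag(y_1I_s,\dots,y_mI_s)$ with indeterminates $y_i$, and $T=DBD$. Then
\[K=[u,Tu,\dots,T^{m-1}u]\quad\text{and}\quad K'=[u,T^\top u,\dots,(T^\top)^{m-1}u]^\top\]
have nonzero determinants.
\item[(TS)] \cite{BJS} Let $Z$ be the lower shift matrix and $H\in F^{N\times N}$ be invertible. Given $Y,Y'\in F^{N\times\alpha}$ with $H-ZHZ^\top=YY'^\top$, a system $Hw=c$ can be solved with $\Os(\alpha^{\omega-1}N)$ operations and failure probability $O(N^2/|F|)$.
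\end{itemize}

\begin{proposition}\label{prop:solve}
Let $L\colon\K^N\to\K^N$ be linear and $1\le s\le N/2$. Suppose that a linear straight-line program of length $\mu\ge Ns$ applies $L$ to $s$ vectors. Given $b$ in the image of $L$, a Las Vegas algorithm finds $x$ with $Lx=b$ in expected time $\Os(N\mu/s+s^{\omega-1}N)$.
\end{proposition}

\begin{proof}
Work over an extension $F$ of $\K$ of degree $O(\log N)$, with $|F|$ at least a large constant times $N^3$. A solution over $F$ gives one over $\K$: apply coordinatewise a $\K$-linear map $F\to\K$ that fixes $1$.

Put $B=ULW$ as in (KS), and assume the conclusion of (KS). Let $m=\lceil N/s\rceil$. Let $B_k$ be the leading $k\times k$ block of $B$, extended by an identity block to order $ms$. Toeplitz matrices act in time $\Os(N)$, so $B_k$ can be applied to $s$ vectors in time $\Os(\mu)$.

\emph{Solving $B_ky=c$ when $k\le r$.} Apply (BP) to $B_k$, with random values $y_i\in F$. The determinants of $D$, $K$ and $K'$ have degree $O(N^2)$ in the $y_i$, so all three matrices are invertible with probability $1-O(N^2/|F|)$. Then $y=DKw$, where
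\[Hw=K'Dc,\qquad H=K'TK=\bigl(u^\top T^{i+j+1}u\bigr)_{0\le i,j<m}.\]
Computing the blocks of $H$, the vector $K'Dc$, and $Kw$ by Horner's rule takes $O(m)$ applications of $T$ to at most $s$ vectors. Each multiplication by $u$ or $u^\top$ costs only $O(Ns)$. The total is $\Os(m\mu)$.

Reverse the order of the block columns of $H$, and group rows and columns by their position inside a block. This gives an $s\times s$ array of $m\times m$ Toeplitz matrices. For this array, $H-ZHZ^\top$ is supported on the $s$ rows and $s$ columns where the Toeplitz matrices begin. So (TS) applies with $\alpha=2s$.

\emph{Finding $r$.} Run the procedure above with a uniformly random $c$ and check the answer. For $k\le r$ the check succeeds with probability $1-O(N^2/|F|)$. For $k>r$ the matrix $B_k$ is singular, so it succeeds with probability at most $1/|F|$. A binary search finds $r$ with $O(\log N)$ such tests.

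\emph{Solving $Lx=b$.} The first $r$ columns of $B$ span its image, which contains $Ub$. So $B\binom y0=Ub$ for some $y\in F^r$, and the first $r$ equations determine $y$. Compute $y$ by solving a system with $B_r$, and put $x=W\binom y0$. Check that $Lx=b$, and start again if not. Each attempt succeeds with probability at least $1/2$.
\end{proof}

\begin{lemma}\label{lem:sample}
A uniformly random element of $\End(M)$ can be drawn in expected time $\Os(n^\theta)$.
\end{lemma}

\begin{proof}
The algebra $\End(M)$ is the kernel of $L(Q,P)=QM-MP$ on $\K^{G\times G}\times\K^{R\times R}$. Draw $v$ uniformly from this space, and let $x$ be the solver's output on $b=Lv$. Given $b$, the vector $v$ is uniform on $L^{-1}(b)$ and independent of $x$. Hence $v-x$ is uniform on $\ker L$.

For the cost, pad $L$ with zeros to order $N=n^2$, and take $s=\lceil n^t\rceil$. To apply $L$ to $s$ pairs $(Q_i,P_i)$, multiply the vertical stack of the $Q_i$ by $M$, and multiply $M$ by the horizontal stack of the $P_i$. So $\mu=\Os(n^{\omega(1,1,1+t)})$, and Proposition~\ref{prop:solve} gives the two terms in the definition of $\theta$.
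\end{proof}

\subsection{Proof of Correctness}

\begin{lemma}\label{lem:balance}
Let a block have $m$ indecomposable summands, and let $a_b$ be uniform in its endomorphism algebra. Steps 2--4 produce blocks with $m_0$ and $m_1$ summands, where
\[\mathbb E\left[\binom{m_0}2+\binom{m_1}2\right]\le\Bigl(1-\frac1{384}\Bigr)\binom m2.\]
\end{lemma}

\begin{proof}
The images $a_j\in\Mat_{k_j}(F_j)$ of $a_b$ are independent and uniform. Take $k_j$ tokens for the $j$-th factor. For each monic irreducible $\pi\in\K[t]$, the $\pi$-primary component of $F_j^{k_j}$ under $a_j$ is an $F_j$-subspace. Give the label $\pi$ to as many of the $k_j$ tokens as its $F_j$-dimension, distributing the labels uniformly at random.

By Lemma~\ref{lem:count}, $m_1$ and $m_0$ are the numbers of tokens with marked and unmarked labels. Two different labels get different marks with probability $1/2$. So it suffices to show that any two tokens have different labels with probability at least $1/192$.

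First let both tokens belong to one factor $\Mat_k(F)$, with $|F|=Q=q^f$. An element of $F$ has at most $f\le Q/2$ conjugates over $\K$.

If $k=2$, there are at least $Q^2/4$ unordered pairs of non-conjugate elements of $F$. Each is the spectrum of $Q(Q+1)$ matrices. The labels thus differ with probability at least $1/4$.

If $k\ge3$, let $\varphi\in F[t]$ be monic irreducible of degree $i$, with $k/2<i\le3k/4$. A matrix whose characteristic polynomial is divisible by $\varphi$ is given uniquely by a decomposition $F^k=W\oplus W'$ with $\dim W=i$, an operator on $W$ with characteristic polynomial $\varphi$, and an arbitrary operator on $W'$. The number of such matrices is
\[\frac{|\GL_k(F)|}{|\GL_i(F)|\,|\GL_{k-i}(F)|}\cdot\frac{|\GL_i(F)|}{Q^i-1}\cdot Q^{(k-i)^2}\ \ge\ \frac{|\GL_k(F)|}{Q^i}\ \ge\ \frac{Q^{k^2}}{4Q^i}.\]
Different $\varphi$ give disjoint events. There are at least $Q^i/(2i)$ choices of $\varphi$ for each $i$, and at least $k/6$ choices of $i$. So some such $\varphi$ occurs with probability at least $\frac k6\cdot\frac18\cdot\frac4{3k}=\frac1{36}$.

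In that event, the conjugates of $\varphi$ over $\K$ also have degree $i>k/2$, so no further one occurs. Exactly $i$ tokens then carry the corresponding label. Our two tokens differ with conditional probability at least $2i(k-i)/k^2\ge3/8$, and hence with probability at least $1/96$ overall.

Now let the tokens belong to different factors. Their labels are independent, so it suffices that a token avoids any given label with probability at least $1/192$. For $k\ge2$ this follows by symmetry, because of two tokens with different labels at least one avoids it. For $k=1$ the probability is at least $1-f/Q\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Taking a diagonal block is a linear surjection from $\End(M^S)$ onto the endomorphism algebra of that block. So each $a_b$ is uniform, whatever happened in earlier rounds.

Let $\Phi=\sum_b\binom{m_b}2$, where $m_b$ is the number of summands of block $b$. Initially $\Phi\le n^2$, and by Lemma~\ref{lem:balance} each round multiplies its expectation by at most $1-1/384$. At the end $\mathbb E[\Phi]\le\eta$. Since $\Phi$ is an integer, it is zero with probability at least $1-\eta$.

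Step 1 costs $\Os(n^\theta)$ by Lemma~\ref{lem:sample}. Factorisation takes expected time $\Os(n^2)$. The projection $e_b$ is a polynomial in $a_b$, found by Chinese remaindering. So Steps 2--4 cost $\Os(n^\omega)$ for all blocks together.
\end{proof}

\begin{remark}
All samples are drawn for the original matrix $M$, so fill-in does not affect them. If $M$ has $z$ nonzero entries, then $s=1$ gives $\mu=O(nz+n^2)$. The total time is then $\Os((n^3z+n^4)\log(1/\eta))$.
\end{remark}

\section{A Deterministic Decomposition Algorithm}\label{sec:det}

In this section we regard $E$ and $V$ as vector spaces over $\F_p$. This does not change the idempotents and multiplies $\dim V$ by a constant; we write $n$ for the new dimension. Let $V_j=F_j^{k_j}$ be the simple $E$-modules, and let $m_j$ be the multiplicity of $V_j$ as a composition factor of $V$. Since $V$ is faithful, $m_j\ge1$. The \emph{level} of the $j$-th factor of $\bar E$ is the exponent $\lambda_j$ of $p$ in $m_j$.

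\begin{algorithm}[Deterministic Main Routine]\label{alg:det}\ \\
\texttt{Input:} A minimal presentation $M$.
\begin{enumerate}
\item Compute bases of $E$ and $J$, and the identity elements of the factors of highest level. Let $r$ be the number of these factors.
\item If $\bar E$ is a field, return $M$.
\item If $\bar E$ has several factors, let $\bar e$ be the sum of $\lceil r/2\rceil$ of the identity elements from Step 1. If instead $\bar E\cong\Mat_k(F)$, let $\bar e$ be an idempotent of rank $\lfloor k/2\rfloor$.
\item Lift $\bar e$ to an idempotent $e\in E$, split along $e$, and recurse on both blocks.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:det}
Algorithm~\ref{alg:det} decomposes every minimal presentation deterministically in time $\Os(n^{2\omega})$.
\end{theorem}

Call a computation \emph{affordable} if it takes time $\Os(n^{2\omega})$. Since $2\omega\ge\omega+2\ge4$, this includes linear algebra in dimension $O(n^2)$. It also includes $O(n^2)$ products or characteristic polynomials of $n\times n$ matrices. In particular a basis of $E$ is affordable.

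Once $J$ is known, $O(n^2)$ elements can be reduced modulo $J$ together, by one matrix product. So minimal polynomials in $\bar E$, which have degree at most $n$, are affordable. So are linear equations in $\bar E$, such as $xa=bx$ or $axa=a$. Lifting is also affordable: if $a^2-a\in J$ and $h$ is least with $p^h\ge n$, then $(a^2-a)^{p^h}=0$, so $a^{p^h}$ is an idempotent congruent to $a$.

\subsection{Separating the Simple Factors}

\begin{lemma}\label{lem:comm}
Let $C\subset\bar E$ be a subring that is a product of fields, given by a basis. Its multiplication table and its primitive idempotents are affordable.
\end{lemma}

\begin{proof}
The ring $C$ acts faithfully on $\bigoplus_jV_j$, so $\dim C\le n$ and the table requires at most $n^2$ products. As in Berlekamp's algorithm \cite{Ber}, the subalgebra $\{z\in C:z^p=z\}$ is the $\F_p$-span of the primitive idempotents. Compute it as a kernel, and simultaneously diagonalise its action on itself. The common eigenlines are spanned by the primitive idempotents. This takes $O(n^4)$ operations with the table.
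\end{proof}

\begin{lemma}\label{lem:rad}
The radical $J$ is affordable. So are the centres and the identity elements of the factors of highest level.
\end{lemma}

\begin{proof}
Let $I_i$ be the ideal of elements that annihilate every $V_j$ with $\lambda_j<i$. Then $I_0=E$, and $I_i=J$ once $p^i>n$. Over $\F_p$ we have $g(t)^p=g(t^p)$. So for $a\in I_i$,
\[\det(1-ta\mid V)=\prod_{\lambda_j\ge i}\det(1-t^{p^i}a\mid V_j)^{m_j/p^i}.\]
The coefficient of $t^{p^i}$ is $-\phi_i(a)$, where
\[\phi_i(a)=\sum_{\lambda_j=i}c_j\Tr_{F_j/\F_p}(\tr a_j),\qquad c_j=m_j/p^i\ne0\text{ in }\F_p,\]
and $a_j$ is the image of $a$ in $\Mat_{k_j}(F_j)$. Thus $\phi_i$ is linear on $I_i$. The form $\phi_i(ab)$ is nondegenerate on $I_i/I_{i+1}\cong\prod_{\lambda_j=i}\Mat_{k_j}(F_j)$, so its kernel on $I_i$ is $I_{i+1}$.

Given a basis $(b_s)$ of $I_i$, evaluate $\phi_i$ on it using characteristic polynomials. Solve for a matrix $Y$ with $\phi_i(a)=\tr(Ya)$ on $I_i$, and compute all $Yb_s$. The Gram matrix $(\tr(Yb_s\cdot b_t))_{s,t}$ is then a single product of matrices of order at most $n^2$. Its kernel gives $I_{i+1}$. After $O(\log n)$ such steps we have $J$.

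Let $i$ be the highest level, which is the last index with $I_i\ne J$. Invert the Gram matrix on a complement of $J$ in $I_i$ to get elements $b_s,b_s^*\in I_i$ that form dual bases of $I_i/J$. Consider the classical averaging operator
\[\rho(x)=\sum_sb_sxb_s^*.\]
Its matrix on $\F_p^{n\times n}$ has the entries $\sum_s(b_s)_{uu'}(b^*_s)_{v'v}$. These are again obtained from one product of order $n^2$.

Modulo $J$, the operator does not depend on the choice of dual bases. In the $j$-th factor take the bases $\alpha_lE_{uv}$ and $c_j^{-1}\alpha_l^*E_{vu}$, where the $E_{uv}$ are matrix units and $(\alpha_l),(\alpha_l^*)$ are trace-dual bases of $F_j$. For $y\in F_j$, the sum $\sum_l\Tr(y\alpha_l\alpha_l^*)$ is the trace of multiplication by $y$, that is, $\Tr(y)$. Hence $\sum_l\alpha_l\alpha_l^*=1$, and
\[\rho(x)_j=c_j^{-1}\tr(x_j)\cdot1.\]
So $\rho(I_i)$ maps onto the centre of $I_i/J$. Lemma~\ref{lem:comm} finishes the proof.
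\end{proof}

In particular we can tell whether $\bar E$ is simple. If $\bar E\cong\Mat_k(F)$, we know its centre $F$ and hence $k$.

\subsection{Splitting a Simple Factor}

The next proof follows R\'onyai \cite{Ronyai}. We give it in full because we need its cost.

\begin{lemma}\label{lem:zero}
If $\bar E\cong\Mat_k(F)$ with $k\ge2$, a nontrivial idempotent of $\bar E$ is affordable.
\end{lemma}

\begin{proof}
It suffices to find a nonzero non-unit $z$. The equation $zyz=z$ is then solvable, and $yz$ is a nontrivial idempotent.

\emph{A maximal subfield.} We maintain $\xi\in\bar E$ such that $F_1=\F_p[\xi]$ is a field, starting with $\xi=1$. If the centraliser of $\xi$ is larger than $F_1$, pick $a$ in it outside $F_1$. If the minimal polynomial of $a$ is reducible, a proper factor evaluated at $a$ is a nonzero non-unit.

Otherwise $C=\F_p[\xi,a]$ is a quotient of a tensor product of two finite fields, hence a product of fields. It is spanned by at most $n^2$ monomials. By Lemma~\ref{lem:comm}, we either find a nontrivial idempotent or learn that $C$ is a field. In the latter case its degree $f$ is at least twice that of $F_1$, and we replace $\xi$ by a generator of $C$.

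Every basis of $C$ contains a generator. Indeed, let $\psi$ be $x^f-1$ divided by the $f$-th cyclotomic polynomial. Evaluated at the Frobenius map, $\psi$ annihilates all proper subfields, but not $C$, since $\deg\psi<f$. Testing all basis elements with the multiplication table costs $O(n^4)$.

After at most $\log_2n$ enlargements, $F_1$ is its own centraliser. It then contains $F$ and has degree $k$ over $F$.

\emph{A norm equation.} Let $r$ be a prime dividing $k$. Let $\tau$ be an automorphism of $F_1$ of order $r$, with fixed field $F_0\supset F$. Solve $u\xi=\tau(\xi)u$ for $u\ne0$. By the Skolem--Noether theorem the solutions are the $F_1$-multiples of a unit, so $u$ is a unit. The element $\alpha=u^r$ commutes with $\xi$ and $u$, so it lies in $F_0$.

We find $\beta\in F_1$ of norm $\alpha$ over $F_0$. If $x^r-\alpha$ has a root in $F_0$, take that root. Otherwise this binomial of prime degree is irreducible over $F_0$, and it has a root in $F_1$ of norm $(-1)^{r-1}\alpha$. This works unless $r=2$ and $p$ is odd.

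In that remaining case $\alpha$ is a non-square in $F_0$. Find $\gamma\in F_1$ with $\gamma^2=-\alpha$. If $\gamma\notin F_0$, take $\beta=\gamma$. If $\gamma\in F_0$, then $-1$ is a non-square in $F_0$. Find $\iota\in F_1$ with $\iota^2=-1$ and $x,y\in\F_p$ with $x^2+y^2=-1$, and take $\beta=\gamma(x+y\iota)$.

We have factored at most three polynomials of degree at most $n$ over a field of degree at most $n$. For each, Berlekamp's deterministic algorithm \cite{Ber} needs a kernel in dimension at most $n^2$ and $O(n^2)$ modular $p$-th powers and gcds, each of cost $\Os(n^2)$. This is affordable.

\emph{The non-unit.} Put $w=\beta^{-1}u$. Then $w^r=1$, so $(w-1)(1+w+\dots+w^{r-1})=0$. The elements $1,w,\dots,w^{r-1}$ are eigenvectors of the left $F_1$-linear map $x\mapsto x\xi$, with the distinct eigenvalues $\tau^i(\xi)$. They are therefore independent. Both factors are nonzero, and we take $z=w-1$.
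\end{proof}

\begin{lemma}\label{lem:half}
If $\bar E\cong\Mat_k(F)$ with $k\ge2$, an idempotent of rank $\lfloor k/2\rfloor$ is affordable.
\end{lemma}

\begin{proof}
Lift the idempotent of Lemma~\ref{lem:zero} to $e\in E$. Replace $e$ by $1-e$ if that has smaller rank on $V$. All composition factors of $V$ are isomorphic, so $e$ now has rank at most $k/2$ in $\Mat_k(F)$. Repeat with $eEe$ acting on $eV$. After at most $\log_2k$ steps we have a primitive idempotent $e$ of $E$.

Pick $0\ne v\in eV$. The module $W=Ev/Jv$ is a quotient of the simple module $Ee/Je$, and it is nonzero because $J$ is nilpotent. So $W$ is simple, and $\bar E=\End_F(W)$. Compute the action on $W$ of a basis of $E$ and a basis of $F$. Greedily choose an $F$-basis $w_1,\dots,w_k$ of $W$. Finally solve for $a\in E$ with $aw_i=w_i$ for $i\le k/2$ and $aw_i=0$ for $i>k/2$. These are at most $n^2$ linear equations, and the image of $a$ in $\bar E$ is the required idempotent.
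\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Every split is nontrivial, and by Lemma~\ref{lem:count} the recursion stops exactly at indecomposable blocks. By Lemmas~\ref{lem:split}, \ref{lem:rad} and~\ref{lem:half}, a call on a block of size $n_b$ costs $\Os(n_b^{2\omega})$. The calls at one depth therefore cost $\Os(n^{2\omega})$ in total.

It remains to bound the depth. The functor $W\mapsto eW$ is exact, so a nonzero $eV_j$ has multiplicity $m_j$ in $eV$. Thus splitting does not change levels. Suppose $\bar E$ has several factors, $r$ of them at the highest level. Each new block has at most $\lceil r/2\rceil$ factors at that level. If $r=1$, one new block has a simple $\bar E$ and the other has a lower highest level. There are $O(\log n)$ levels, so $\bar E$ is simple after $O(\log^2n)$ splits. Another $O(\log n)$ splits reduce $k$ to $1$.
\end{proof}

\section{Obstructions to Faster Algorithms}\label{sec:hard}

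The \emph{size} of a linear system is the total number of its unknowns, equations and nonzero coefficients.

\begin{theorem}\label{thm:hard}
From a linear system of size $N$ over $\K$ one can construct deterministically, in time $N^{1+o(1)}$, a minimal $2$-parameter presentation $M$ with
\[n\le\sqrt N\cdot2^{O(\sqrt{\log N})}\]
generators and relations, all of distinct degrees, such that:
\begin{enumerate}
\item the presented module is decomposable if and only if the system is solvable;
\item in that case, a decomposition of $M$ yields a solution in time $N^{1+o(1)}$.
\end{enumerate}
\end{theorem}

The unknowns will be arranged in a square matrix with about $\sqrt N$ rows. The difficulty is that multiplication from the left treats all columns alike, and multiplication from the right treats all rows alike. A sparse system, however, may treat every unknown differently.

\subsection{Sparse Maps as Matrix Programs}

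\begin{definition}
A \emph{matrix program} of width $\nu$ and length $\ell$ takes an input $X_0\in\K^{\nu\times\nu}$ and computes $X_1,\dots,X_\ell$. Each step is either $X_t=AX_iB$ with $i<t$ and fixed $A,B\in\K^{\nu\times\nu}$, or $X_t=X_i+X_j$ with distinct $i,j<t$. Its output is $X_\ell$.
\end{definition}

Under sums and compositions of linear maps, lengths add up to an additive constant. From now on $\nu=2^{h^2}$ with $h\ge1$, and rows and columns are indexed by $\Z/\nu$.

\begin{lemma}\label{lem:shear}
The shear $\sh(X)_{i,k}=X_{i-k,k}$ and its inverse have programs of length $O(h^2)$.
\end{lemma}

\begin{proof}
Let $Z$ be the cyclic shift of rows. Let $\Pi_t$ be the diagonal projection onto the columns whose index has bit $t$ set. Compose the maps $X\mapsto X(1-\Pi_t)+Z^{\pm2^t}X\Pi_t$ for $0\le t<h^2$.
\end{proof}

The next lemma is the main step. It performs $\nu^2$ unrelated scalar multiplications with $\nu^{o(1)}$ matrix products.

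\begin{lemma}\label{lem:mask}
For every $D\in\K^{\nu\times\nu}$, the entrywise product $X\mapsto D\circ X$ has a program of length $2^{O(h)}$.
\end{lemma}

\begin{proof}
We use Behrend's construction \cite{Behrend}. Write $s\in\{0,\dots,\nu-1\}$ in base $b=2^h$, with digits $s_0,\dots,s_{h-1}$. Colour $s$ by the list $(\lfloor2s_i/b\rfloor)_i$ together with $\sum_is_i^2$. There are at most $2^hhb^2=2^{O(h)}$ colours.

Suppose $s,s',s''$ have the same colour and $s'+s''\equiv2s\pmod\nu$. The integers $s_i'+s_i''-2s_i$ have absolute value less than $b$, so they all vanish, by induction from the lowest digit. The three digit vectors lie on a sphere and one is the midpoint of the other two. Hence $s=s'=s''$.

Fix a colour class $\Gamma$. Define $\nu\times\nu$ matrices $U,A,U'$ by
\[U_{s,s}=1,\qquad A_{k+2s,\,k+s}=D_{s,k},\qquad U'_{s,2s}=1\qquad(s\in\Gamma,\ k\in\Z/\nu),\]
with all other entries zero. The position $(k+2s,k+s)$ determines $s$ and $k$, so $A$ is well defined. Also $A_{ij}\ne0$ implies $i-j\in\Gamma$. For $s\in\Gamma$ we get
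\[\bigl(U'\sh^{-1}(A\sh(UX))\bigr)_{s,k}=\bigl(A\sh(UX)\bigr)_{k+2s,\,k}=\sum_{s'\in\Gamma}A_{k+2s,\,k+s'}X_{s',k}=D_{s,k}X_{s,k}.\]
The last equality holds because a nonzero term requires $2s-s'\in\Gamma$, which forces $s'=s$. The rows of $U'$ outside $\Gamma$ are zero. Summing over all colours gives $D\circ X$, and Lemma~\ref{lem:shear} bounds the length.
\end{proof}

\begin{proposition}\label{prop:sparse}
Let $\Lambda$ be a linear map of $\K^{\nu\times\nu}$ whose $\nu^2\times\nu^2$ matrix has at most three nonzero entries in each row and column. Then $\Lambda$ has a program of length $2^{O(h)}$, which can be constructed in time $\nu^22^{O(h)}$.
\end{proposition}

\begin{proof}
Colour the nonzero entries greedily with five colours, so that no row or column repeats a colour. Each colour class is a permutation of the $\nu^2$ positions followed by an entrywise product. By Lemma~\ref{lem:mask}, it remains to treat permutations.

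Identify the positions with $\{0,1\}^m$, where $m=2h^2$. By \cite{Benes,Waksman}, every permutation of $\{0,1\}^m$ is a product of $2m-1$ permutations, each of which exchanges some of the pairs that differ only in one fixed bit. These factors can be found in time $O(m2^m)$. Each factor has the form
\[X\mapsto D\circ X+D'\circ\operatorname{flip}(X),\]
where $D,D'$ are $0/1$ matrices and $\operatorname{flip}$ changes one bit of the row index or of the column index. That flip is a left or right multiplication by a permutation matrix, so Lemma~\ref{lem:mask} applies again. Every matrix in the program is written down in time $\nu^2h^{O(1)}$.
\end{proof}

\subsection{From Programs to Presentations}

\begin{proposition}\label{prop:gadget}
Let a program of width $\nu$ and length $\ell$ compute $\Lambda$, and let $Y\in\K^{\nu\times\nu}$. In time $O(n^2)$ one can construct a minimal $2$-parameter presentation $M$ with $n=O(\ell^2\nu)$ and distinct degrees, whose module is decomposable if and only if $\Lambda(X)=Y$ is solvable. In that case a decomposition yields a solution in time $O(n^2)$.
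\end{proposition}

\begin{proof}
\emph{The matrix equation.} We may assume the first step is $X_1=X_0$, with $A=B=1$. Write step $t$ as $X_t=\sum_{i<t}A_{ti}X_iB_{ti}$. For $0\le t\le\ell$, introduce unknown matrices $P_t$ of size $\nu\times\nu$ and $Q_t$ of size $\nu\times t\nu$. Let $Q_t\iota_i$ denote the $i$-th block of $\nu$ columns of $Q_t$. Impose
\[Q_t\iota_i=A_{ti}P_i\quad(i<t),\qquad Q_t\sum_{i<t}\iota_iB_{ti}=P_t\quad(t\ge1),\qquad P_\ell=Y.\]
These equations say that $P_0,\dots,P_\ell$ is a run of the program with output $Y$.

Assign them to the pairs $(t,i)$, $(t,t)$ and $(0,\ell)$ respectively, and assign $0=0$ to all other pairs. The equation of a pair $(t,i)$ has the form $Q_tB^{ti}-A^{ti}P_i=C^{ti}$. With the block matrices $A=(A^{ti})$, $B=(B^{ti})$ and $C=(C^{ti})$, the system becomes
\begin{equation}\label{eq:syl}
QB-AP=C,\qquad Q=\diag(Q_0,\dots,Q_\ell),\quad P=\diag(P_0,\dots,P_\ell).
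\end{equation}
No column of $A$ is zero, since each $P_i$ occurs with an identity coefficient. No row of $B$ is zero, because of the $\iota_i$.

Append a column of ones to $A$ and a zero row to $P$. Append a row of ones to $B$ and a zero column to $Q$. This does not change \eqref{eq:syl}. The bipartite graphs of the nonzero entries of $A$ and of $B$ are now connected, and neither matrix has a zero column. Put
\[M=\begin{pmatrix}A&C\\0&B\end{pmatrix},\]
with row sets $G',G''$ and column sets $R',R''$. Label each index by the number of the block $Q_t$ or $P_t$ it belongs to, and give the two appended indices the label $\ell+1$. The patterns of $Q$ and $P$ then say that an entry may be nonzero exactly if its row and column have the same label.

\emph{The degrees.} In each of the four index sets, give the $x$-th index with label $t$ the position $u=3nt+x$, where $0\le x<n$. Its degree is $(c+u,c-u)$, where
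\[c=0,\ n,\ H,\ H+n\quad\text{for }G',\ G'',\ R',\ R''\text{ respectively},\qquad H=3n(\ell+3).\]
We have $(c+u,c-u)\le(c'+u',c'-u')$ exactly if $|u-u'|\le c'-c$. So all degrees are distinct, each of the four sets is an antichain, and every generator lies strictly below every relation. An index of $G'$ lies below an index of $G''$ exactly if their labels agree, and never above it. The same holds for $R'$ and $R''$.

The presentation is minimal. No other column lies below a column of $R'$, and these columns are nonzero. Below a column of $R''$ lie only columns of $R'$, which vanish on $G''$, while $B$ has no zero column.

\emph{The endomorphisms.} An element of $\K^{G\times G}\times\K^{R\times R}$ has the form
\begin{equation}\label{eq:shape}
\left(\begin{pmatrix}D_1&Q\\0&D_2\end{pmatrix},\begin{pmatrix}D_3&P\\0&D_4\end{pmatrix}\right),
\end{equation}
with diagonal $D_i$ and with $Q,P$ of the patterns above. It is an endomorphism exactly if
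\[D_1A=AD_3,\qquad D_2B=BD_4,\qquad D_1C+QB=AP+CD_4.\]
By connectedness, the first equation says that $D_1$ and $D_3$ are the same scalar $\lambda$. The second says that $D_2$ and $D_4$ are the same scalar $\mu$. The third becomes
\[QB-AP=(\mu-\lambda)C.\]

A solution of \eqref{eq:syl} thus gives a nontrivial idempotent, with $(\lambda,\mu)=(0,1)$. Conversely, an endomorphism with $\lambda=\mu$ is a scalar plus a nilpotent. So a nontrivial idempotent has $\lambda\ne\mu$, and $(Q,P)/(\mu-\lambda)$ solves \eqref{eq:syl}. Lemma~\ref{lem:count} gives the equivalence.

Finally, a decomposition $M^S$ gives the nontrivial idempotent $SfS^{-1}$, where $f$ is the coordinate projection onto one block. Matrices of the shape \eqref{eq:shape} are multiplied and inverted in time $O(n^2)$. The solution is $P_0/(\mu-\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Give each occurrence of an unknown its own copy, and link the copies by a chain of equalities. Break long equations into chains of partial sums. This gives an equivalent system of size $N'=O(N)$ with at most three nonzero entries in each row and column.

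Let $h\ge1$ be least with $\nu^2\ge N'$, where $\nu=2^{h^2}$. Then $h=O(\sqrt{\log N})$ and $\nu\le\sqrt N\,2^{O(h)}$. Pad the system with zeros to the form $\Lambda(X)=Y$, and apply Propositions~\ref{prop:sparse} and~\ref{prop:gadget}.
\end{proof}

There is also a reduction in the other direction. Let $\sigma\ge1$ be the infimal exponent of randomised algorithms that solve every solvable system over $\K$, as a function of its size. Let $\delta\ge2$ be the infimal exponent of randomised decomposition for a fixed $d\ge2$. In both cases we ask for success probability $2/3$.

\begin{corollary}\label{cor:exp}
We have $2\sigma\le\delta\le\min\{\omega\sigma,\theta\}$. In particular, if Wiedemann's exponent $\sigma=2$ is optimal, then $4\le\delta\le4+3/32$. Moreover, a deterministic decomposition algorithm of exponent $\gamma\ge2$ solves all systems of size $N$ deterministically in time $N^{\gamma/2+o(1)}$.
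\end{corollary}

\begin{proof}
The first inequality and the last claim follow from Theorem~\ref{thm:hard}, padding the degrees with zeros if $d>2$. The bound $\delta\le\theta$ is Theorem~\ref{thm:rand}.

The map $L$ in Lemma~\ref{lem:sample} has a linear straight-line program of length $\Os(n^\omega)$. With one unknown and one equation per gate, $Lx=b$ becomes a system of size $\Os(n^\omega)$. Run a sparse solver on it until the answer is verified. The output depends only on $b$ and on independent random choices, so the sampling argument still applies. The rest of Algorithm~\ref{alg:rand} costs $\Os(n^\omega)$ per round. Hence $\delta\le\omega\sigma$.
\end{proof}

\section{Conclusion}

Over a fixed finite field, decomposition takes deterministic time $n^{2\omega+o(1)}$ and randomised time $O(n^{4.1})$, however often degrees repeat. A cubic algorithm would solve every sparse system of size $N$ in time $N^{3/2+o(1)}$, even if it handled only two parameters and distinct degrees.

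We have not reached the randomised exponent $4$. The remaining excess of $3/32$ is the overhead in the bound for rectangular matrix multiplication that we use. Theorem~\ref{thm:hard} is a reduction and gives no unconditional lower bound. Its instances are dense, so it leaves room for faster algorithms on the sparse presentations that arise from data. We have not implemented either algorithm.

\end{document}
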